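\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[Rigidity of non-holonomic systems]{When do the trajectories determine\\ a non-holonomic system?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}
\newenvironment{pf}{\par\noindent{\bf Proof.}\ }{\qed\par\medskip}


\begin{document}

\begin{abstract}
We study how much of the kinetic energy of a non-holonomic system can be recovered from its trajectories. For a generic system with constraint distribution of rank $m$ on an $n$-manifold, the unparametrized trajectories determine the orthogonal complement of the distribution, and the metric on the distribution up to a constant, if and only if $3(n-m)<m^2-1$. For parametrized trajectories the condition is $3(n-m)\le m^2-1$, with the single exception $(m,n)=(5,13)$. Outside these ranges no system is so determined. We also give a necessary and sufficient criterion for each individual distribution, with no regularity assumption.
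\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $g$ be a Riemannian metric on an $n$-manifold $Q$ and let $E\subset TQ$ be a distribution of rank $m$. Cartan \cite{Cartan} asked which part of $g$ is intrinsic to the constrained motion. The main result of Koiller, Rodrigues and Pitanga \cite[\S6.1]{KRP}, which follows Cartan, concerns {\it strongly non-holonomic} distributions, those with $E+[E,E]=TQ$. It says that two metrics which agree on $E$ and induce the same connection along $E$ have the same complement $F=E^\perp$. The resulting equivalence problem was pursued in \cite{EKMR}.

In \cite{KRP} the hypothesis is phrased as equality of the geodesics. Oliva and Terra \cite{OT} showed by an example with $(m,n)=(3,6)$ that this is weaker than equality of the connections. Ehlers and Koiller \cite{EK} proved that the two hypotheses coincide when $E$ has codimension at most two in $E+[E,E]$, and suggested that counterexamples should be rare.

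Here we assume only that two metrics have the same trajectories. They need not agree on $E$, and the parametrizations may differ. Call $(E,g)$ {\it rigid} if the trajectories determine $F$, and determine $g|_E$ up to a constant factor. We prove the following.

\begin{itemize}
\item On any given distribution, either a generic metric is rigid or no metric is. An explicit criterion decides between the two cases (Theorem \ref{fixed}).
\item A generic pair $(E,g)$ is rigid for unparametrized trajectories exactly when $3(n-m)<m^2-1$. It is rigid for parametrized trajectories exactly when $3(n-m)\le m^2-1$ and $(m,n)\ne(5,13)$ (Theorem \ref{generic}).
\end{itemize}

We also find all distributions for which the theorem of \cite{KRP} holds under its stated hypothesis on geodesics (Corollary \ref{cartan}). When $3(n-m)>m^2-1$ it holds for none.

Generic rigidity is known for Riemannian geodesics \cite{Matveev} and, in the analytic category, for the variational geodesics of sub-Riemannian geometry \cite{JMZ}. We borrow from \cite{JMZ} the plan of proving first that the metrics are conformal and then that the factor is constant. The trajectories of d'Alembert's principle are different curves, however. They depend on $F$, and a change of $F$ can compensate a conformal factor. This freedom is responsible for the bounds on $n-m$.

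{\it Notation}. All data are $C^\infty$, $2\le m<n$, and there are no applied forces. Spaces of sections carry the Whitney $C^\infty$ topology. The letters $X,Y,Z$ denote vectors or sections of $E$. We put
$$
k_0=\frac{m^2-1}{3},\qquad \rho=\frac{(m-1)(m-2)}{6},
$$
so that $k_0+\rho=\binom m2$ and $m\rho=\binom m3$. We use the standard properties of semi-algebraic sets \cite{BCR}: their projections and closures are semi-algebraic, closure preserves dimension, dimensions can be computed fibrewise, and Whitney stratifications exist.

\section{Non-holonomic connections and their geodesics.}

The non-holonomic connection $D_XY$ is the orthogonal projection on $E$ of the Levi-Civita derivative $\nabla_XY$. It preserves $g|_E$. The trajectories, or {\it geodesics}, are the curves tangent to $E$ with $D_{\dot c}\dot c=0$. Koszul's formula gives
\begin{equation}\label{koszul}
g(D_XX,Z)=Xg(X,Z)-\tfrac12Zg(X,X)-g([X,Z],X).
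\end{equation}

\begin{defn}
Let $\bar g$ be a metric on a connected open set $U\subset Q$. It is {\it affinely equivalent} to $g$ if it has the same parametrized geodesics in $U$, and {\it projectively equivalent} if it has the same geodesics up to reparametrization. It is a {\it trivial} modification of $g$ if $\bar F=F$ and $\bar g|_E=c\,g|_E$ with $c$ constant. The pair $(E,g)$ is {\it affinely (projectively) rigid} if, on every such $U$, all affinely (projectively) equivalent metrics are trivial.
\end{defn}

By (\ref{koszul}), trivial modifications preserve the geodesics. Rigidity is therefore the strongest possible uniqueness statement.

\begin{lem}\label{proj}
The metric $\bar g$ is projectively equivalent to $g$ iff
$$\bar D_XX-D_XX=\varphi(X)X$$
for a section $\varphi$ of $E^*$. Affine equivalence corresponds to $\varphi=0$. In either case $h=\bar g|_E$ and $\psi=2\varphi$ satisfy
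\begin{equation}\label{darboux}
(D_vh)(v,v)=\psi(v)\,h(v,v),\qquad v\in E.
\end{equation}
\end{lem}
\begin{pf}
The difference $\Delta(X)=\bar D_XX-D_XX$ is a quadratic bundle map $E\to E$. The geodesics agree iff $\Delta=0$, and they agree up to reparametrization iff $\Delta(v)$ is always parallel to $v$. In components the latter reads $v_i\Delta_j=v_j\Delta_i$. Thus $v_i$ divides $\Delta_i$, and the quotient is a linear form $\varphi$ independent of $i$. Since $\bar Dh=0$, we have $(D_vh)(v,v)=2h(\Delta(v),v)$.
\end{pf}

\section{Metrics that are conformal on $E$.}

\subsection{The compatibility equation.}
Suppose $\bar g|_E=e^{2u}g|_E$. Then
\begin{equation}\label{ub}
\bar g(w,Z)=e^{2u}\bigl(g(w,Z)+b(w,Z)\bigr),\qquad w\in TQ,\ Z\in E,
\end{equation}
for a unique section $b$ of $(TQ/E)^*\otimes E^*$, and $\bar F=F$ iff $b=0$. Every pair $(u,b)$ occurs. Indeed, define $B\colon TQ\to E$ by $g(Bw,Z)=b(w,Z)$. Then $B^2=0$, and we can take
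\begin{equation}\label{model}
\bar g(w,w')=e^{2u}g(w+Bw,\,w'+Bw').
\end{equation}

Let $L\colon\Lambda^2E\to TQ/E$ be the {\it Levi bracket}, $L(X,Y)=[X,Y]\bmod E$. Put $\alpha=du|_E$ and
$$(\alpha\wedge g)(X,Y,Z)=\alpha(X)g(Y,Z)-\alpha(Y)g(X,Z).$$

\begin{prop}\label{conf}
A metric satisfying (\ref{ub}) is projectively equivalent to $g$ iff
\begin{equation}\label{tau}
b(L(X,Y),Z)=(\alpha\wedge g)(X,Y,Z)+\tau(X,Y,Z)
\end{equation}
for a section $\tau$ of $\Lambda^3E^*$. It is affinely equivalent iff, in addition, $\alpha=0$. If $u=0$ and (\ref{tau}) holds, then $2g(\bar D_XY-D_XY,Z)=\tau(X,Y,Z)$.
\end{prop}
\begin{pf}
Apply (\ref{koszul}) to both metrics and subtract:
$$
g(\Delta(X),Z)=2\alpha(X)g(X,Z)-\alpha(Z)g(X,X)-b(L(X,Z),X).
$$
If $\Delta(X)=\varphi(X)X$, the choice $Z=X$ gives $\varphi=\alpha$. So projective equivalence amounts to
\begin{equation}\label{quad}
b(L(X,Z),X)=\alpha(X)g(X,Z)-\alpha(Z)g(X,X).
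\end{equation}
The tensor $\tau$ defined by (\ref{tau}) is skew in its first two arguments. Equation (\ref{quad}) says that $\tau(X,Z,X)=0$, that is, $\tau$ is totally skew. For $u=0$, Koszul's formula gives
$$2g(\bar D_XY-D_XY,Z)=\tau(X,Y,Z)-\tau(X,Z,Y)-\tau(Y,Z,X),$$
which equals $\tau(X,Y,Z)$.
\end{pf}

Equation (\ref{quad}) is not new. It is condition $(A')$ of Belrhazi and Mestdag \cite{BM}, one of their two conditions for non-holonomic trajectories to be unconstrained geodesics of another metric. That a 3-form can be added to a metric connection without changing its geodesics is classical. Our task is to solve the equation.

\subsection{Its solutions.}
Let $K=\ker L\subset\Lambda^2E$, let $W\subset\Lambda^2E^*$ be its annihilator, and let $k=\dim W=\operatorname{rank}L$. The elements of $W$ are the forms $d\theta|_E$, where $\theta$ annihilates $E$. These spaces are defined pointwise and their dimensions may jump. The strongly non-holonomic case is $k=n-m$. Set
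\begin{align*}
T&=\{\tau\in\Lambda^3E^*:\ i_Z\tau\in W\ \text{for all }Z\}=(K\wedge E)^\perp,\\
S&=\ker\bigl(K\otimes E\xrightarrow{\ \wedge\ }\Lambda^3E\bigr).
\end{align*}
We call the elements of $S$ {\it syzygies}. Counting dimensions,
\begin{equation}\label{index}
\dim S-\dim T=m(k_0-k).
\end{equation}
A tensor $s=\sum(X_i\wedge Y_i)\otimes Z_i$ and a symmetric form $\gamma$ on $E$ define a vector
$$
s(\gamma)=\sum\bigl(\gamma(Y_i,Z_i)X_i-\gamma(X_i,Z_i)Y_i\bigr).
$$
This gives two subspaces of $E$, of which the second is independent of the metric:
$$
N_g=\{s(g):s\in S\},\qquad N=\operatorname{span}\{s(\gamma):s\in S,\ \gamma\in\Sym^2E^*\}.
$$

Equation (\ref{tau}) reads $\Theta(b)=[\alpha\wedge g]$, where
$$
\Theta\colon (TQ/E)^*\otimes E^*\longrightarrow(\Lambda^2E^*\otimes E^*)/\Lambda^3E^*,\qquad \Theta(b)=[\,b(L(\cdot,\cdot),\cdot)\,].
$$
The source of $\Theta$ has rank $m(n-m)$ and its target has rank $mk_0$.

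\begin{lem}\label{theta}
At each point, $\dim\ker\Theta=m(n-m-k)+\dim T$. The class $[\alpha\wedge g]$ lies in $\im\Theta$ iff $\alpha$ vanishes on $N_g$.
\end{lem}
\begin{pf}
The map $b\mapsto b(L(\cdot,\cdot),\cdot)$ has image $W\otimes E^*$ and kernel of dimension $m(n-m-k)$. Its image meets $\Lambda^3E^*$ in $T$. The annihilator of $W\otimes E^*+\Lambda^3E^*$ is $S$, and $\langle\alpha\wedge g,s\rangle=\alpha(s(g))$.
\end{pf}

Hence $\Theta$ is injective precisely on the open set
$$
Q_0=\{x\in Q:\ L_x\text{ is onto and }K_x\wedge E_x=\Lambda^3E_x\}.
$$
Over $Q_0$ the syzygies form a smooth vector bundle.

\subsection{Cartan's theorem for geodesics.}

\begin{cor}\label{cartan}
Let $g$ be any metric. Consider the metrics on $Q$ that agree with $g$ on $E$ and have the same geodesics.
\begin{itemize}
\item[i)] They all have complement $F$ iff $Q_0$ is dense.
\item[ii)] They all have connection $D$ iff $K\wedge E=\Lambda^3E$ on a dense set.
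\end{itemize}
\end{cor}
\begin{pf}
These metrics correspond to $u=0$ and $\Theta(b)=0$, and then $\tau$ takes values in $T$. The density assumptions force $b=0$, respectively $\tau=0$, by continuity. If an assumption fails, there is an open set on which $L$ and $\Theta$ have constant rank and $\ker\Theta\ne0$, respectively $T\ne0$. Choose a compactly supported section $b$ of $\ker\Theta$ there with $b\ne0$, respectively $\tau\neq0$, and use (\ref{model}).
\end{pf}

A nonzero 3-form has at least three independent contractions, so $T=0$ if $k\le2$. This recovers the result of \cite{EK} quoted above. On the other hand, (\ref{index}) shows that $T\ne0$ whenever $k>k_0$.

\section{Linear algebra of the Levi bracket.}

In this section $V$ is a real vector space of dimension $m$, and $K\subset\Lambda^2V$ has dimension $r$ and codimension $k$. Thus $r-\rho=k_0-k$. The spaces $W,T,S,N_g,N$ are defined as before. {\it Generic} means outside a proper algebraic subset.

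We shall use the following count twice. Suppose that each point of a semi-algebraic set of dimension $\le d$ imposes on $K$ a condition of codimension $\ge c$, the incidence relation being semi-algebraic. Then, for generic $K$, the points whose condition is met form a set of dimension $\le d-c$. This follows by projecting the incidence set to its two factors.

\subsection{Three-forms.}
The next statement is an analogue, for quadrics in the exterior algebra, of a theorem of Hochster and Laksov \cite{HL}. The exceptional case was noticed by Fr\"oberg and L\"ofwall \cite{FLo}; compare \cite[Question 5.2]{FLu}.

\begin{prop}\label{T}
If $(m,k)\ne(5,8)$, then $\dim T=m\max(0,k-k_0)$ for generic $K$. If $(m,k)=(5,8)$, then $T\ne0$ for every $K$, and generically $\dim T=1$.
\end{prop}
\begin{pf}
By (\ref{index}), $\dim T\ge m\max(0,\rho-r)$ always.

Let $\tau\neq0$ be a 3-form for which $Z\mapsto i_Z\tau$ has rank $t$. Then $3\le t\le m$, and $\tau$ lies in the third exterior power of a $t$-dimensional subspace of $V^*$. Such forms make up a set of dimension at most $t(m-t)+\binom t3=tf(t)$, where
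$$
f(t)=m-t+\frac{(t-1)(t-2)}{6}.
$$
The condition $\tau\in T$ places $K$ in a subspace of codimension $t$, so it has codimension $tr$ in the Grassmannian or is never met. For generic $K$ we obtain
\begin{equation}\label{bound}
\dim T\le\max\Bigl(0,\ \max_{3\le t\le m}t\,(f(t)-r)\Bigr).
\end{equation}
The function $f$ is convex, $f(m)=\rho$, and $f(m)-f(3)=(m-3)(m-6)/6$. Therefore
\begin{equation}\label{convex}
f(t)\le\rho\quad\text{for }3\le t\le m,\qquad\text{if }m=3\text{ or }m\ge6 .
\end{equation}
This proves the formula for those $m$. For $m=2$ there are no 3-forms. For $m=4$ we have $\rho=1$; the case $r=0$ is trivial, and a nondegenerate bivector $\kappa$ already satisfies $\kappa\wedge V=\Lambda^3V$.

For $m=5$ the right side of (\ref{bound}) is $\max(0,7-3r,8-4r,10-5r)$. It agrees with the lower bound except for $r=2$, where it equals $1$. So let $K$ be spanned by the pencil $\kappa_\lambda=\kappa+\lambda\kappa'$. Identify $\Lambda^5V$ with $\R$ and define $\beta_\lambda\in V^*$ by $\beta_\lambda(Z)=Z\wedge\kappa_\lambda\wedge\kappa_\lambda$. Either $\beta_\lambda=0$, or $\kappa_\lambda$ has rank four and lies in $\Lambda^2(\ker\beta_\lambda)$. In both cases the contraction of $\kappa_\lambda$ with $\beta_\lambda$ is zero. For $\lambda\ne\mu$ the form $\beta_\lambda\wedge\beta_\mu$ therefore annihilates $\kappa_\lambda$ and $\kappa_\mu$, and so lies in $W$. It follows that
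$$\beta_{-1}\wedge\beta_0\wedge\beta_1\in T.$$
For $\kappa_\lambda=e_1\wedge(e_3+\lambda e_4)+e_2\wedge(e_4+\lambda e_5)$, the covector $\beta_\lambda$ is a nonzero multiple of $\lambda^2e^3-\lambda e^4+e^5$, and this 3-form is nonzero. Hence $T\ne0$ for generic $K$. Since $T=0$ is an open condition, $T\neq0$ for all $K$.
\end{pf}

\subsection{Syzygies.}

\begin{lem}\label{two}
If $T=0$ and $S\ne0$, then $\dim N_g\ge2$ for generic $g$.
\end{lem}
\begin{pf}
The fractional part of $k_0$ is $0$ or $2/3$. So (\ref{index}) gives $\dim S\ge2m/3>1$.

We claim that $\gamma\mapsto s(\gamma)$ has rank at least two for every nonzero $s\in S$. Suppose $s(\gamma)=\ell(\gamma)v$. For all $\beta\in V^*$ we have $\beta(s(\beta\otimes\beta))=0$, that is, $\ell(\beta\otimes\beta)\beta(v)=0$. Hence $s(\gamma)\equiv0$. This says that $s$ is skew in its last two indices, hence totally skew. Since $s$ is killed by the wedge product, $s=0$.

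Now take independent $s,s'\in S$ and suppose $s(\gamma)\wedge s'(\gamma)\equiv0$. Let $\ell_i,\ell_i'$ be the components of these vectors, which are linear forms in $\gamma$. By the claim we may assume that $\ell_1,\ell_2$ are independent. From $\ell_1\ell_i'=\ell_i\ell_1'$ with $i=2$ we get $\ell_1'=c\ell_1$, and then $\ell_i'=c\ell_i$ for all $i$. This contradicts the claim for $s'-cs$.
\end{pf}

\begin{prop}\label{N}
If $1\le k<k_0$ and $(m,k)\ne(3,2)$, then $T=0$ and $N=V$ for generic $K$.
\end{prop}
\begin{pf}
Over the Zariski open set where $T=0$, the syzygies form an algebraic vector bundle, and $N=V$ is a Zariski open condition. So one example suffices for each $(m,r)$. Both properties persist when $K$ is enlarged. Note that $m\ge3$ and $r>\rho$.

{\it The cases $m\le5$.} Write $e_{ij}=e_i\wedge e_j$, and similarly for three indices. If $0\neq X\wedge Y\in K$, the syzygy $(X\wedge Y)\otimes X$ shows that $X,Y\in N$. So we may take $K=\langle e_{12},e_{13}\rangle$ for $m=3$ and $K=\langle e_{12},e_{34}\rangle$ for $m=4$. For $m=5$ take
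$$K=\langle e_{12},e_{34},\kappa\rangle,\qquad \kappa=e_5\wedge Z+e_{24},\qquad Z=e_1+e_3 .$$
Modulo $e_{12}\wedge V+e_{34}\wedge V$, the products of $\kappa$ with $e_1,e_2,e_4,e_5$ are $\pm e_{135}$, $\pm e_{235}$, $\pm e_{145}$, $\pm e_{245}$. Hence $T=0$. The tensor $s=\kappa\otimes Z-e_{12}\otimes e_4+e_{34}\otimes e_2$ is a syzygy, and the $e_5$-component of $s(\gamma)$ is $\gamma(Z,Z)$. Hence $N=V$.

{\it The case $m\ge6$: a syzygy of large rank.} Say that $s$ has rank $p$ if
\begin{equation}\label{rank}
s=\sum_{i=1}^p\kappa_i\otimes Z_i
\end{equation}
with independent $\kappa_i$ and independent $Z_i$. Put $P=\langle Z_1,\dots,Z_p\rangle$ and $d=m-p$. The wedge product maps $\Lambda^2V\otimes P$ onto the kernel of $\Lambda^3V\to\Lambda^3(V/P)$. So the tensors of rank $p$ killed by the wedge product form a set of dimension at most
$$pd+p\binom m2-\binom m3+\binom d3 .$$
The condition $\kappa_1,\dots,\kappa_p\in K$ has codimension $pk$ or is never met. For generic $K$, the syzygies of rank $p$ thus form a set of dimension at most
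$$
pd+pr-m\rho+\binom d3=m(r-\rho)+d\,(f(d)-r).
$$
By (\ref{convex}), if $d\ge3$ this is less than $m(r-\rho)$, which is $\dim S$ by Proposition \ref{T} and (\ref{index}). So a generic $K$ has $T=0$ and a syzygy of rank at least $m-2$.

{\it The case $m\ge6$: conclusion.} Let $s^*\colon V^*\to\Sym^2V$ be the transpose of $\gamma\mapsto s(\gamma)$. Among all pairs $(K,s)$ with $\dim K=r$, $T=0$, $s\in S$ and $\operatorname{rank}s\ge m-2$, choose one for which $s^*$ has maximal rank. We show that $s^*$ is injective, which gives $N=V$.

Suppose $0\ne\alpha\in\ker s^*$. Pick $Y$ with $\alpha(Y)=1$, and any nonzero $Z\in P\cap\ker\alpha$. We can arrange $Z_1=Z$ in (\ref{rank}). Extend $\kappa_1,\dots,\kappa_p$ to a basis of $K$ and replace $\kappa_1$ by $\kappa_1+\varepsilon\,Y\wedge Z$. The new subspace has the syzygy $s+\varepsilon s_1$, where $s_1=(Y\wedge Z)\otimes Z$. For small $\varepsilon$ the new pair is still among those considered. Hence
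$$\operatorname{rank}(s^*+\varepsilon s_1^*)\le\operatorname{rank}s^* .$$
This forces $s_1^*(\alpha)\in\im s^*$: for small $\varepsilon\neq0$, the image of $s^*+\varepsilon s_1^*$ contains both $s_1^*(\alpha)$ and a small perturbation of a basis of $\im s^*$. But $s_1^*(\alpha)=Z\otimes Z$. Letting $Z$ vary, we get $\Sym^2(P\cap\ker\alpha)\subset\im s^*$. Therefore
$$m-1\ge\operatorname{rank}s^*\ge\binom{m-2}{2},$$
which is false for $m\ge6$.
\end{pf}

\section{Jets of equivalent metrics.}

We now show that a generic $g$ admits no unexpected solutions of (\ref{darboux}) or of $du(N_g)=0$. Prolonging an overdetermined system and counting jets is a familiar method; see \cite{KM} for polynomial integrals of Riemannian geodesic flows. Our equations contain only derivatives along $E$, so we use a form of the method that needs no finite type property.

Work in a chart in which $E$ is spanned by $e_i=\partial_i+\sum_{\lambda>m}a_i^\lambda\partial_\lambda$, $i\le m$. Describe $g$ by its components in the frame $e_1,\dots,e_m,\partial_{m+1},\dots,\partial_n$. The $l$-jets of $(E,g)$ at a point then fill an open semi-algebraic subset of a Euclidean space, the same for all points and charts.

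\begin{defn}
A set of $l$-jets of pairs is {\it thin} if it is semi-algebraic and, for each fixed jet of $E$, has empty interior in the space of jets of $g$.
\end{defn}

A thin set is nowhere dense, and so is each of its fibres. Finite unions of thin sets, and their preimages in higher jet spaces, are thin.

\subsection{A counting lemma.}
Let $w=(w_1,\dots,w_q)$ be unknown functions, and let $y_j$ run through the components of $g$ and $w$. Consider a finite system $\Phi=0$ which is rational in the 1-jet of $(a,y)$, and in which $y_j$ is differentiated at most $\nu_j\in\{0,1\}$ times. Its symbol in the direction of a covector $\xi$ is
$$
\sigma_\xi(\dot y)=\sum_{\nu_j=0}\frac{\partial\Phi}{\partial y_j}\,\dot y_j+\sum_{\nu_j=1}\sum_{I=1}^n\xi_I\frac{\partial\Phi}{\partial(\partial_Iy_j)}\,\dot y_j .
$$
Note that $g$ is varied together with $w$.

\begin{lem}\label{count}
Let $\mathcal O$ be a semi-algebraic set of 1-jets on which $\Phi$ is regular. Suppose that at each point of $\mathcal O$ there is $\xi\ne0$ with $\operatorname{rank}\sigma_\xi>q$. Let $l>qn$, and let $\Sigma$ be the set of $l$-jets of $(a,g,w)$ over $\mathcal O$ that satisfy $\partial^\mu\Phi=0$ for all $|\mu|<l$. Then the projection of $\Sigma$ to the jets of $(E,g)$ is thin.
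\end{lem}
\begin{pf}
The projection is semi-algebraic. Fix a jet of $a$ and a point of $\Sigma$ above it. After a linear change of the derivations $\partial_I$ we may assume $\xi=(1,0,\dots,0)$. Select $q+1$ components of $\Phi$ and $q+1$ of the $y_j$ giving an invertible square submatrix $M$ of $\sigma_\xi$.

For these components, consider the Jacobian of the functions $\partial^\mu\Phi$ with respect to the jet coordinates $\partial^{\mu'}\partial_1^{\nu_j}y_j$, where $|\mu|,|\mu'|<l$. Order the multi-indices first by $|\mu|$ and then by $\mu_1$. The function $\partial^\mu\Phi$ involves no such coordinate with $|\mu'|>|\mu|$. If $|\mu'|=|\mu|$, it involves one only when $\mu'=\mu$, or when $\partial^{\mu'}\partial_1=\partial^\mu\partial_I$ with $I\ne1$; in the latter case $\mu'_1<\mu_1$. So the Jacobian is block triangular, with all diagonal blocks equal to $M$.

The fibre of $\Sigma$ over the jet of $a$ therefore has codimension at least $(q+1)\binom{n+l-1}{n}$. Forgetting $w$ lowers the codimension by at most $q\binom{n+l}{n}$. The first number exceeds the second because $(q+1)l>q(n+l)$.
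\end{pf}

\subsection{Two applications.}

\begin{prop}\label{good}
There are an integer $l$ and a thin set $\mathcal B$ of $l$-jets, depending only on $m$ and $n$, such that the following holds whenever $j^l_x(E,g)\notin\mathcal B$.
\begin{itemize}
\item[i)] Every metric affinely equivalent to $g$ near $x$ is proportional to $g$ on $E_x$. If $m\ge3$, the same holds for projective equivalence.
\item[ii)] If $x\in Q_0$ and $du$ vanishes on $N_g$ near $x$, then $du$ vanishes on $N_x$.
\end{itemize}
\end{prop}
\begin{pf}
i) Let $\Phi$ be the cubic form $(D_vh)(v,v)-\psi(v)h(v,v)$ of (\ref{darboux}), and write $h(v,v')=g(v,Av')$. Let $\mathcal O$ be the set where $A$ is not scalar. Give $g$ and $h$ order $1$, and $\psi$ order $0$. By (\ref{koszul}),
$$
\sigma_\xi=\xi(v)\bigl(\dot h(v,v)-2\dot g(v,Av)\bigr)+\xi(Av)\,\dot g(v,v)-\dot\psi(v)\,h(v,v).
$$
As $A$ is not scalar, we can choose $\xi$ so that $\xi(v)$ and $\xi(Av)$ are independent linear forms on $E_x$. Let $\Pi$ be their common kernel, of dimension $m-2$. The variations $\dot g,\dot h$ produce all cubics vanishing on $\Pi$. These form a space of dimension $\binom{m+2}3-\binom m3=m^2$.

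In the affine case $\psi$ is absent and $w=h$. Then $q=m(m+1)/2<m^2$, so Lemma \ref{count} applies. In the projective case $w=(h,\psi)$ and $q=m(m+3)/2$. We include in $\mathcal O$ the condition that $h$ be positive definite. Restriction to $\Pi$ then shows that $\dot\psi$ contributes $m-2$ further dimensions. The inequality $m^2+m-2>m(m+3)/2$ holds for $m\ge3$, and the lemma applies again.

ii) The 1-jets of $E$ with $\Theta$ injective form a Zariski open set. By Cramer's rule it is covered by finitely many Zariski open sets, on each of which $S$ has a basis $s_1,\dots,s_d$ with regular rational coefficients. If $S=0$ there is nothing to prove. Otherwise the jets with $\dim N_g<2$ form a thin set by Lemma \ref{two}, and we put them in $\mathcal B$.

On each of the open sets consider the system $\Phi_j=du(s_j(g))$. Here $w=u$ has order $1$, $g$ has order $0$, and $q=1$. Let $\mathcal O$ be defined by $\dim N_g\ge2$ and $du|_N\ne0$. The symbol is
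$$
\sigma_\xi=\dot u\,\bigl(\xi(s_j(g))\bigr)_j+\bigl(du(s_j(\dot g))\bigr)_j\in\R^d .
$$
Since $du|_N\ne0$, the second term takes a nonzero value. Since $\dim N_g\ge2$, we can choose $\xi$ so that $(\xi(s_j(g)))_j$ is independent of that value. Thus $\operatorname{rank}\sigma_\xi\ge2$, and Lemma \ref{count} applies.

Take for $\mathcal B$ the union of the finitely many thin sets obtained.
\end{pf}

We call $x$ a {\it good point} of $(E,g)$ if $j_x^l(E,g)\notin\mathcal B$ in some chart.

\section{Main result.}

\subsection{Arbitrary distributions.}
Smooth local sections $s$ of $S$ and $\gamma$ of $\Sym^2E^*$ over $Q_0$ give vector fields $s(\gamma)$. We say that $N$ is {\it bracket generating} at $x\in Q_0$ if these fields and their iterated brackets span $T_xQ$. This is the case, for example, if $N_x=E_x$.

\begin{thm}\label{fixed}
Let $E$ be any distribution of rank $m$. The set $\mathcal G$ of metrics whose good points are dense is residual, and it has the following properties.
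\begin{itemize}
\item[i)] If $g\in\mathcal G$, every metric affinely equivalent to $g$ on an open set is conformal to $g$ on $E$. For $m\ge3$ the same holds for projective equivalence. Thus Proposition \ref{conf} describes all these metrics.
\item[ii)] If $Q_0$ is dense, every $g\in\mathcal G$ is affinely rigid. Otherwise no metric is affinely rigid.
\item[iii)] If the points of $Q_0$ where $N$ is bracket generating are dense in $Q$, every $g\in\mathcal G$ is projectively rigid. Otherwise no metric is projectively rigid.
\end{itemize}
\end{thm}
\begin{pf}
Fix $x$ and a chart around it. The fibre of $\mathcal B$ over $j^l_xE$ is nowhere dense. We can move $j_x^lg$ off its closure by adding to $g$ a small polynomial tensor times a cutoff function. So $x$ is good for an open dense set of metrics. Letting $x$ run through a countable dense set shows that $\mathcal G$ is residual.

i) By Proposition \ref{good}, the two metrics are proportional on $E$ at a dense set of points, hence everywhere.

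ii) Let $Q_0$ be dense, and let $\bar g$ be affinely equivalent to $g\in\mathcal G$ on a connected open set $U$. By i) and Proposition \ref{conf}, it has the form (\ref{ub}) with $du|_E=0$ and $\Theta(b)=0$. On $U\cap Q_0$ the map $\Theta$ is injective, and $du$ annihilates $E+[E,E]=TQ$. So $b=0$ and $du=0$ there, and by continuity on $U$. If $Q_0$ is not dense, Corollary \ref{cartan} gives a nontrivial affinely equivalent metric for every $g$.

iii) Assume the density hypothesis. Then $S\ne0$ on $Q_0$, so $1\le n-m<k_0$ by (\ref{index}), and $m\ge3$. Let $\bar g$ be projectively equivalent to $g\in\mathcal G$ on $U$. By i) it has the form (\ref{ub}), and $du(N_g)=0$ by Lemma \ref{theta}. By Proposition \ref{good}, the fields $s(\gamma)$ annihilate $u$ at the good points of $U\cap Q_0$, hence on all of $U\cap Q_0$. So do their brackets. Thus $du=0$ on a dense set and $u$ is constant. Then $\Theta(b)=0$, and $b=0$ as before.

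Now suppose the hypothesis fails, and let $g$ be arbitrary. If $Q_0$ is not dense we use ii). Otherwise there is an open subset of $Q_0$ on which the fields $s(\gamma)$ and their iterated brackets span a distribution of constant rank less than $n$. It is involutive, so Frobenius' theorem gives a nonconstant local function $u$ with $du(N)=0$. By Lemma \ref{theta}, the equation $\Theta(b)=[\alpha\wedge g]$ has a solution at each point. The solution is smooth because $\Theta$ is injective. The metric (\ref{model}) is projectively equivalent to $g$ and is not trivial.
\end{pf}

\subsection{Generic distributions.}

\begin{thm}\label{generic}
Consider the pairs $(E,g)$ on an $n$-manifold $Q$, with $E$ of rank $m$ and $2\le m<n$.
\begin{itemize}
\item[i)] If $3(n-m)\le m^2-1$ and $(m,n)\ne(5,13)$, then all pairs in an open dense set are affinely rigid. Otherwise no pair is.
\item[ii)] If $3(n-m)<m^2-1$, then all pairs in an open dense set are projectively rigid. Otherwise no pair is.
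\end{itemize}
In the negative cases there are nontrivial equivalent metrics on all of $Q$ that coincide with $g$ outside any prescribed ball.
\end{thm}
\begin{pf}
We begin with the negative cases. If $n-m>k_0$, the source of $\Theta$ is larger than its target, so $Q_0$ is empty. If $(m,n)=(5,13)$, it is empty by Proposition \ref{T}. Whenever a ball misses $Q_0$, the construction in Corollary \ref{cartan} can be carried out inside it. It remains to treat, for ii), the case where $n-m=k_0$ and the ball meets $Q_0$. Then $\Theta$ is an isomorphism over $Q_0$. Take $u\neq0$ with small compact support in the intersection, put $b=\Theta^{-1}[\alpha\wedge g]$, and use (\ref{model}).

For the positive cases, note that $L$ has components $e_i(a_j^\lambda)-e_j(a_i^\lambda)$. At a point these can be prescribed arbitrarily, subject to skew symmetry. Since $n-m\le k_0\le\binom m2$, every $K$ of codimension $n-m$ occurs. Under the hypothesis of i), Proposition \ref{T} shows that $x\in Q_0$ is a nonempty Zariski open condition on $j^1_xE$. Under the hypothesis of ii), with $(m,n)\ne(3,5)$, Proposition \ref{N} gives the same for the condition that $x\in Q_0$ and $N_x=E_x$.

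Let $(m,n)=(3,5)$. Over $Q_0$ the line $K$ is spanned by a bivector $X\wedge Y$, and $N=\langle X,Y\rangle$ with $[X,Y]\in E$. So $N$ is bracket generating wherever $X,Y,[X,Y]$ are independent. This is a Zariski open condition on $j^2_xE$. It is nonempty, as shown by
$$
X=\partial_1+x_2\partial_3+x_3\partial_4+x_2^2\partial_5,\qquad Y=\partial_2,\qquad E=\langle X,Y,[X,Y]\rangle .
$$

In each case let $\mathcal C$ be the closure of the union of three sets of $l$-jets: the set $\mathcal B$, the jets violating the Zariski open condition just found, and the jets at which $E$ is not a graph over the first $m$ coordinates. It is a closed semi-algebraic set of positive codimension. Fix a Whitney stratification of it.

Cover $Q$ by the interiors of compact sets contained in a locally finite family of charts. Consider the pairs whose $l$-jet, in each chart, is transverse to the strata of $\mathcal C$ along the corresponding compact set. They form a dense set by Thom's jet transversality theorem \cite{GG}. They form an open set because transversality to a closed Whitney stratified set is an open condition \cite[Part I, \S1.3]{GM}. For such a pair, the points of each compact set where the jet lies in $\mathcal C$ are contained in finitely many submanifolds of positive codimension. So there is a dense set of good points at which the Zariski open condition holds. Theorem \ref{fixed} finishes the proof.
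\end{pf}

In low rank, the largest $n$ for which a generic system is rigid is as follows.
$$
\begin{array}{l|cccccc}
m&2&3&4&5&6&7\\ \hline
\text{affinely}&3&5&9&12&17&23\\
\text{projectively}&\text{none}&5&8&12&17&22
\end{array}
$$

\section{Special metrics.}

\subsection{Genericity of the metric is needed.}\label{flat}
Given any $L\colon\Lambda^2V\to\R^{n-m}$, let $E$ be the distribution $dz=\frac12L(x,dx)$ on $V\times\R^{n-m}$. Its Levi bracket is $L$. Since $L(x+tv,v)$ is independent of $t$, a straight line tangent to $E$ at one point is tangent to it everywhere. So every metric with constant coefficients has these lines, affinely parametrized, as its non-holonomic geodesics. At the origin such metrics realize every inner product on $E$ and every complement. Hence no condition on the Levi bracket can replace the genericity of $g$ in Theorem \ref{fixed}.

\subsection{Fat distributions.}
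If the metrics are known to be conformal on $E$, genericity can sometimes be dropped. Recall that $E$ is {\it fat} if $L$ is onto and every nonzero element of $W$ is nondegenerate. Contact distributions are fat. The following is a non-holonomic version of Weyl's theorem that conformal metrics with the same unparametrized geodesics are homothetic.

\begin{thm}
Let $E$ be fat and $(m,n)\ne(2,3),(4,7),(8,15)$. For every $g$, each metric that is conformal to $g$ on $E$ and projectively equivalent to $g$ is trivial. In each excluded type there is a fat system for which every conformal factor occurs.
\end{thm}
\begin{pf}
A contraction $i_Z\tau$ of a 3-form is degenerate, so $T=0$ and $Q_0=Q$. It therefore suffices to prove $\alpha=0$.

Suppose $\alpha=g(A,\cdot)\ne0$ at some point. By (\ref{tau}), the 2-forms $\omega_Z=(\alpha\wedge g+\tau)(\cdot,\cdot,Z)$ belong to $W$. For $Z\perp A$ we have $\omega_Z(A,Z)=|A|^2|Z|^2$. So $Z\mapsto\omega_Z$ is injective on $A^\perp$, and $k\ge m-1$. On the other hand, as $\omega$ runs through a basis of $W$, the covectors $i_X\omega$ give $k$ pointwise independent 1-forms on the unit sphere $S^{m-1}$. Thus $k=m-1$ and this sphere is parallelizable. By the theorem of Bott, Milnor and Kervaire \cite{BoM,Ke}, $m$ is $2$, $4$ or $8$. These are the excluded types.

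For the exceptions, let $V$ be the complex numbers, the quaternions or the octonions. Let $J_1,\dots,J_{m-1}$ be the left multiplications by the imaginary units. Use the model of \S\ref{flat} with $L(X,Y)_a=\langle J_aX,Y\rangle$, and any $g$ whose restriction to $E$ is pulled back from $V$. The vectors $X,J_1X,\dots,J_{m-1}X$ are orthogonal and of equal length. So $E$ is fat, and
$$
|X|^2\alpha(Z)=\alpha(X)\langle X,Z\rangle+\sum_a\alpha(J_aX)\langle J_aX,Z\rangle .
$$
Hence, for any function $u$, the tensor $b(z,X)=-\sum_az_a\,\alpha(J_aX)$ solves (\ref{quad}).
\end{pf}

\end{document}
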